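# The Koch–Tataru theorem fails for the inhomogeneous Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Tataru proved that the Navier–Stokes equations are globally well posed for small data in $BMO^{-1}$. It has been open whether this persists when the density is variable but uniformly close to 1. We show that it does not, even when both the velocity and the momentum are small in $BMO^{-1}$. Local existence fails for some compactly supported finite-energy data with continuous density. Some smooth data vanishing at infinity blow up in finite time. Uniqueness fails for a fluid initially at rest.

## 1. Introduction

On $\mathbb R^d$, $d\ge2$, consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\Delta u+\nabla P=0,\qquad \operatorname{div}u=0. \tag{INS}$$
Let $\mathbb P$ be the Leray projection, $\mathbb Q=I-\mathbb P$, and $B_r=B(0,r)$. Put
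$$\|u\|_{X_T}=\operatorname*{ess\,sup}_{0<t<T}\sqrt t\,\|u(t)\|_\infty+\sup_{x,\ r^2<T}\Big(r^{-d}\int_0^{r^2}\!\!\int_{B(x,r)}|u|^2\Big)^{1/2}$$
and $\|f\|_{BMO^{-1}}=\|e^{t\Delta}f\|_{X_\infty}$. Let $VMO^{-1}$ be the closure of $C_c^\infty$ in this norm. For $\rho\equiv1$, Koch and Tataru [14] proved that small data in $BMO^{-1}$ have a unique small mild solution in $X_\infty$.

### Previous results

For variable density and $d=3$, the best results I know are the following.

- With merely bounded density, small velocities in $\dot B^{1/2}_{2,1}$ give global solutions (Zhang [18]), which are unique (Danchin–Wang [9]). This extends to $\dot B^{1/2}_{2,\infty}$ [12].
- Hao, Shao, Wei, Zhang and Zhang [12] proved global existence when $\|\rho_0-1\|_\infty+\|\mathbb P(\rho_0u_0)\|_{\dot B^{-1+3/p}_{p,\infty}}$ is small and $3<p<\infty$. They proved uniqueness for $p<6$.
- Danchin and Vasilyev [8] proved global existence for $\|\rho_0-1\|_\infty$ small and $u_0$ small in certain subspaces of $BMO^{-1}$. They raise the question of solvability for $u_0$ only in $BMO^{-1}$ and $\rho_0$ with no regularity.
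- Hu, Nguyen, Shao, Wei, Zhang and Zhang [13] proved local existence in $X_T$ for $\rho_0\in C^1$ bounded away from zero and $u_0\in L^2\cap VMO^{-1}$. They proved global existence when $\|\rho_0-1\|_\infty+\|u_0\|_{BMO^{-1}}$ is below a threshold depending on $\|u_0\|_2+\|\rho_0\|_{C^2}$. They ask whether an unconditional result holds.
- On the negative side, Wan [17] proved inflation of some critical Besov norms of $u(t)$. That result does not assume small momentum and does not exclude existence.

### New results

We measure data by
$$\mathcal S(\rho_0,u_0)=\|\rho_0-1\|_\infty+\|u_0\|_{BMO^{-1}}+\|\rho_0u_0\|_{BMO^{-1}}.$$
This also controls $\|\mathbb P(\rho_0u_0)\|_{BMO^{-1}}$. Initial velocities are always divergence free.

A *weak solution* on $(0,T)$ consists of $\rho\in L^\infty$ and a divergence-free $u\in L^2_{loc}([0,T)\times\mathbb R^d)$ such that:

- the momentum equation holds, with datum $\rho_0u_0$, against divergence-free test fields in $C_c^\infty([0,T)\times\mathbb R^d)$;
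- the density is renormalized: for every $\beta\in C^1$, $\beta(\rho)$ solves the continuity equation with datum $\beta(\rho_0)$.

Let $c_0=c_0(d)>0$ be the constant of Lemma 6. A *Koch–Tataru (KT) solution* is a weak solution with $\|u\|_{X_T}<\infty$ and $\|u\|_{X_\tau}\le c_0$ for some $\tau\in(0,T]$. This class contains all weak solutions that are small in $X_T$, all bounded ones, and all with $\|u\|_{X_\tau}\to0$ as $\tau\to0$. No condition is placed on the pressure.

A *Lions solution* is a weak solution with $u\in L^\infty L^2\cap L^2\dot H^1$ that satisfies the energy inequality and has $\rho(t)$ equimeasurable with $\rho_0$. Finite-energy data have global Lions solutions [15, Chapter 2].

**Theorem 1 (no local solution).** Let $d\ge3$ and $\varepsilon>0$. There are a continuous $\rho_0$ and $u_0\in L^2\cap VMO^{-1}$, with $\rho_0-1$ and $u_0$ supported in $B_1$ and $\mathcal S(\rho_0,u_0)<\varepsilon$, such that for every $T>0$:

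(a) there is no KT solution on $(0,T)$;

(b) every Lions solution satisfies $\operatorname*{ess\,sup}_{t<T}\sqrt t\,\|u(t)\|_\infty=\infty$.

Write $C_0^\infty$ for the smooth functions that tend to zero at infinity with all their derivatives.

**Theorem 2 (blow-up from small smooth data).** Let $d\ge2$, $\varepsilon>0$ and $m_0\in\mathbb N$. There are $T\in(\frac12,1)$ and data with $\rho_0-1\in C_0^\infty$, $u_0\in C_0^\infty\cap VMO^{-1}$ and
$$\mathcal S(\rho_0,u_0)+\|(\rho_0-1,u_0)\|_{C^{m_0}}<\varepsilon \tag{1.1}$$
such that:

(a) there is a solution with $\rho-1,u,\nabla P\in C^\infty([0,T);C_0^\infty)$, and both $u$ and $\operatorname{curl}u$ are unbounded on $[0,T)\times B_2$;

(b) there is no KT solution on $(0,T)$.

Moreover, for every $N$ there are data satisfying (1.1), with $\rho_0-1,u_0\in C_c^\infty$, whose smooth finite-energy solution has $\|u(t)\|_\infty>N$ at some $t\in(\frac12,1)$.

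**Theorem 3 (non-uniqueness from rest).** Let $d\ge2$ and $\varepsilon>0$. There are $q<\infty$ and a smooth $\rho_0$ with $\|\rho_0-1\|_\infty<\varepsilon$ such that the data $(\rho_0,0)$ have a continuum of smooth solutions on $[0,1]$ with $\|u\|_{X_1}<\varepsilon$ and $u,\nabla P\in C([0,1];W^{l,q})$ for all $l$.

Theorem 1 answers the question of [8] negatively in the Koch–Tataru class. It also shows that the theorem of [12] has no $BMO^{-1}$ endpoint, and that $C^1$ cannot be replaced by $C^0$ in the local theorem of [13].

Theorem 2 shows that unconditional global existence is false if finite energy is dropped, and can come with no uniform bound if finite energy is kept. The blow-up datum has infinite energy. I do not decide whether a single smooth finite-energy datum satisfying (1.1) can blow up.

### Method

Auscher and Hou [2] treat a rough coefficient as a source term for the heat equation. They split a solution, modulo constants, into the heat extension of its trace and a remainder in a weighted tent space. For (INS) the analogous formula, a version of which is used in [12], is
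$$u=e^{t\Delta}\mathbb P(\rho_0u_0)-\partial_t\!\int_0^te^{(t-s)\Delta}\mathbb P\big((\rho-1)u\big)ds-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}(\rho u\otimes u)\,ds .$$
We use a similar splitting to prove that a KT solution follows the heat flow of locally shear-like data, modulo a function of time (Section 3).

That function of time is the obstruction. On slowly varying fields the middle operator acts like $\mathbb P$, which is unbounded on $L^\infty$. Density oscillations of size $1/J$, placed at $J$ separated scales, add up to a drift that we can prescribe. Section 4 shows that every KT solution must have this drift. Sections 5 and 6 construct smooth solutions that have it.

Other ideas also have precedents:

- splittings related to Lemma 5 occur in [14, 1];
- high-to-low frequency transfer is used in [4, 17];
- unboundedness of singular integrals on $L^\infty$ causes ill-posedness in [10];
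- localized examples are superposed in [3];
- solutions with a drift at infinity are discussed in [5];
- Theorem 3 uses a variant of Meyers' example [16].

Some smallness near $t=0$ is natural in the definition of KT solutions, since large solutions in $X_T$ are non-unique even for constant density [6].

## 2. Blocks

A *profile* is a pair of finite sums
$$a(\theta)=\sum a_n\cos\lambda_n\theta,\qquad b(\theta)=\sum b_n\cos\lambda_n\theta,\qquad\langle ab\rangle=0,$$
with distinct positive rational $\lambda_n$. Here $\langle\cdot\rangle$ is the mean over a common period $2L$, with $L\ge1$. Write $b^t=e^{t\partial_\theta^2}b$, and $\partial_\theta^{-1}$ for the mean-zero antiderivative.

Fix a nonzero $\eta_0\in C_c^\infty(B(e_1,\frac1{10}))$, radial about $e_1$, with $0\le\eta_0\le1$. By Newton's theorem,
$$\mathbb P(\eta_0^2e_1)(0)=c_1e_1,\qquad c_1=\frac{d-1}{|S^{d-1}|}\int\eta_0^2>0 .$$
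For $J\in\mathbb N$ put $\eta(y)=\sum_{j=1}^J\eta_0(4^{-j}y)$. The summands have disjoint supports and $\mathbb P$ commutes with dilations. Therefore
$$\mathbb P(\eta^2e_1)(0)=c_1Je_1,\qquad\|\mathbb P(\eta^2e_1)\|_\infty\le CJ. \tag{2.1}$$

The *drift* of a profile is $g(t)=-c_1\langle a\,b^t\rangle$. Note that $g(0)=0$.

**Lemma 4.** Let $U\in C^\infty([0,T])$ with $U(0)=0$. For all $l$ and $\delta>0$ there is a profile with $\|g-U\|_{C^l}+\|\partial_\theta^{-1}b\|_{C^l}\le\delta$.

*Proof.* The $C^l$-closed span of the functions $e^{-\lambda^2t}$, with $\lambda>0$ rational, contains all polynomials in $e^{-t}$. It is therefore all of $C^l([0,T])$. Approximate $U$ by $g=\sum\gamma_ne^{-\lambda_n^2t}$, and subtract a small multiple of $e^{-t}$ to arrange $g(0)=0$. Take $b_n=\delta'$ and $a_n=-2\gamma_n/(c_1\delta')$ with $\delta'$ small. ∎

For $\Lambda\ge J$ put $\eta_\Lambda(x)=\eta(x/\Lambda)$ and $R_*=4^{J+1}\Lambda$. The *block* with parameters $(a,b,J,\Lambda)$ is
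$$\sigma^\flat=J^{-1}\eta_\Lambda\,a(x_d),\qquad u^\flat=(e_1\partial_d-e_d\partial_1)\big[\eta_\Lambda\,(\partial_\theta^{-1}b)(x_d)\big].$$
It is supported in $\{3\Lambda\le|x|\le R_*/2\}$, and $\operatorname{div}u^\flat=0$. With $h=\partial_\theta^{-1}(ab)$,
$$J\sigma^\flat u^\flat=e_1\partial_d(\eta_\Lambda^2h)-\tfrac12e_d\partial_1\big(\eta_\Lambda^2\,a\,\partial_\theta^{-1}b\big)-e_1h\,\partial_d(\eta_\Lambda^2). \tag{2.2}$$
Recall that $\|\nabla f\|_{BMO^{-1}}\le C\|f\|_\infty$ and $\|f\|_{BMO^{-1}}\le C\|f\|_{L^d}$ [14]. Since $\|\nabla(\eta_\Lambda^2)\|_{L^d}=CJ^{1/d}$, we obtain
$$\|(\sigma^\flat,u^\flat)\|_{C^k}+\|u^\flat\|_{BMO^{-1}}+\|\sigma^\flat u^\flat\|_{BMO^{-1}}\le C_k\|\partial_\theta^{-1}b\|_{C^{k+1}}+C_{k,a,b}J^{\frac1d-1}. \tag{2.3}$$
We call the left side the *$k$-size* of the block.

## 3. Comparison with a shear flow

From now on $T\le1$. We write $\operatorname{avg}_Q$ for the mean over $Q$. Covering by balls gives, for every cube $Q$ of side at least $\sqrt t$,
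$$\int_0^t\operatorname{avg}_Q|w|^2\,ds\le C\|w\|_{X_t}^2. \tag{3.1}$$

**Lemma 5.** Let $t\le1$, let $\psi\in C_c^\infty((0,t)\times\mathbb R^d)$ have $L^2$ norm 1, and put $\Phi(s)=\int_s^te^{(s'-s)\Delta}\mathbb P\psi(s')\,ds'$. Then
$$\|\Phi(0)\|_2+\sup_s\|\nabla\Phi(s)\|_2+\|\partial_s\Phi\|_{L^2_{s,x}}\le C,\qquad\big\||w|\,|\nabla\Phi|\big\|_{L^2_{s,x}}\le C\|w\|_{X_t}.$$

*Proof.* Extend $\Phi$ by zero for $s>t$, and let $A(\xi)=\|\hat\psi(\cdot,\xi)\|_{L^2_s}$. The inequalities of Young and Cauchy–Schwarz give
$$\|\hat\Phi\|_{L^2_s}\le|\xi|^{-2}A,\qquad\|\partial_s\hat\Phi\|_{L^2_s}\le2A,\qquad\sup_s|\hat\Phi|\le\min(1,|\xi|^{-1})A .$$
This proves the first estimate.

For the second, split $\nabla\Phi(s)=e^{s\Delta}\nabla\Phi(0)+D(s)$. The measure $|w|^2\mathbf 1_{s<t}\,ds\,dx$ is a parabolic Carleson measure of norm at most $C\|w\|_{X_t}^2$. Carleson's embedding theorem therefore handles the first term.

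The remainder satisfies $D(0)=0$, $\|\hat D\|_{L^2_s}\le2A/|\xi|$ and $\|\partial_s\hat D\|_{L^2_s}\le3|\xi|A$. By Hardy's inequality,
$$\int_0^\infty|\hat D|^2\frac{ds}s\le2\|\hat D\|_{L^2_s}\|\partial_s\hat D\|_{L^2_s}\le12A^2 .$$
Now use $|w|^2\le\|w\|_{X_t}^2/s$. ∎

Fix a profile and a point $x_0$. Let $Q_R=x_0+(-R,R)^d$ and
$$\|f\|_{Y_t}=\sup_{R\ge L}R^{-\frac{d+1}2}\|f\|_{L^2((0,t)\times Q_R)},\qquad\|f_0\|_Y=\sup_{R\ge L}R^{-\frac{d+1}2}\|f_0\|_{L^2(Q_R)}.$$
Given $u\in X_T$ and $\alpha\in[0,1]$, define
$$V(t)=\operatorname{avg}_{Q_L}u(t),\qquad\xi(t)=\int_0^tV_d,\qquad\bar u=V(t)+\alpha\,b^t(x_d-\xi(t))\,e_1 .$$

**Lemma 6.** There is $c_0=c_0(d)>0$ with the following property. Let $(\rho,u)$ be a weak solution with $u_0$ uniformly locally square integrable, $\|u\|_{X_T}\le M$ and $\|u\|_{X_\tau}\le c_0$. Put
$$z=u-\bar u,\qquad f=(\rho-1)u,\qquad f_0=\rho_0u_0-\alpha b(x_d)e_1.$$
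Then
$$\|z\|_{Y_T}\le C(d,b,\tau,M)\,\mathcal E,\qquad\mathcal E:=\|f\|_{Y_T}+\|f_0\|_Y .$$

*Proof.* Unmarked constants depend only on $d$. Fix $t\le T$ and $R\ge L$. Take $\psi$ as in Lemma 5, supported in $(0,t)\times Q_R$, with $\int\psi(s,x)\,dx=0$ for all $s$.

*Decay of $\Phi$.* The kernel $O_s$ of $e^{s\Delta}\mathbb P$ obeys $|\nabla^kO_s(x)|\le C_k|x|^{-d-k}$, uniformly in $s\ge0$. Since $\psi$ has mean zero, outside $Q_{2R}$ we have
$$|\nabla^k\Phi|\le C_kR^{1+\frac d2}|x-x_0|^{-d-1-k},\qquad|\mathbb P\psi(s)|\le CR\,|x-x_0|^{-d-1}\|\psi(s)\|_1.$$
Also $\partial_s\Phi+\Delta\Phi=-\mathbb P\psi$. Put $A_0=Q_{2R}$, and $A_j=Q_{2^{j+1}R}\setminus Q_{2^jR}$ for $j\ge1$. These bounds and (3.1) give the following.

(∗) With spatial norms restricted to $A_j$, both estimates of Lemma 5 hold with an extra factor $2^{-j(d/2+1)}$.

*The equation for $z$.* The field $\bar u$ is a weak solution with density 1 and datum $\alpha be_1$. Indeed, $\bar u-V$ solves $(\partial_t+\bar u\cdot\nabla-\Delta)(\bar u-V)=0$, and compactly supported divergence-free fields have mean zero. Subtract the two momentum equations and test with $\Phi$:
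$$\iint z\cdot\psi=\iint\Big[f\cdot\partial_s\Phi+(z\otimes u+\bar u\otimes z+f\otimes u):\nabla\Phi\Big]+\int f_0\cdot\Phi(0). \tag{3.2}$$
To justify this, write $\Phi_i=\sum_k\partial_k\mathcal A_{ki}$ with
$$\mathcal A_{ki}(s)=\int_s^te^{(s'-s)\Delta}\Delta^{-1}(\partial_k\psi_i-\partial_i\psi_k)\,ds'.$$
The matrix $\mathcal A$ is antisymmetric, and it and its derivatives are $O(|x|^{-d})$. Cutting it off at radius $R'$ gives admissible test fields, with errors $O(1/R')$ by (3.1). Similarly, $\mathbb Q\psi$ is the gradient of an $O(|x|^{-d})$ function, so $\iint z\cdot\mathbb Q\psi=0$.

*The estimate.* Split the right side of (3.2) over the sets $A_j$. The $Y$ norms contribute a factor $(2^jR)^{(d+1)/2}$, so by (∗) the sum over $j$ converges. Taking the supremum over $\psi$ and $R$ bounds
$$\mathcal N=\sup_{R\ge L}R^{-\frac{d+1}2}\|z-\operatorname{avg}_{Q_R}z\|_{L^2((0,t)\times Q_R)}.$$
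Since $\operatorname{avg}_{Q_L}z=0$, telescoping over dyadic radii gives $\|z\|_{Y_t}\le C\mathcal N$. Splitting the time integral at any $t'\le t$, we find
$$\begin{aligned}\|z\|_{Y_t}\le{}&C(\|u\|_{X_t}+\|\bar u\|_{X_t})\|z\|_{Y_{t'}}\\&+C\sqrt{t-t'}\,\|(u,\bar u)\|_{L^\infty((t',t)\times\mathbb R^d)}\|z\|_{Y_t}+C(1+M)\mathcal E .\end{aligned}$$
By (3.1), $\|z\|_{Y_T}<\infty$ and $\|\bar u\|_{X_t}\le C\|u\|_{X_t}+C\sqrt t\,\|b\|_\infty$.

First take $t'=t=\tau'$, where $\tau'\le\tau$ and $\sqrt{\tau'}\|b\|_\infty\le c_0$. If $c_0$ is small in terms of $d$, the first term is absorbed. After time $\tau'$, both $u$ and $\bar u$ are bounded by $C(b,\tau,M)$. We can then advance to $T$ in steps of fixed small length, absorbing the second term at each step. ∎

## 4. A block forces its drift

**Proposition 7.** Fix a profile, $0<\tau\le T\le1$, and $M,\kappa>0$. There is $J_0$ such that the following holds whenever $\Lambda\ge J\ge J_0$. Suppose that

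- $|\rho_0-1|\le1$ and $\sup_x\|u_0\|_{L^2(B(x,1))}\le M$;
- $(\rho_0-1,u_0)=(\sigma^\flat,u^\flat)$ on $\{\Lambda^{1/2}\le|x|\le2R_*\}$;
- $(\rho,u)$ is a weak solution with $\|u\|_{X_T}\le M$ and $\|u\|_{X_\tau}\le c_0$.

Then
$$\int_0^T\big(|g(t)|-2\|u(t)\|_\infty\big)_+\,dt\le\kappa .$$

*Proof.* Fix a radial $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$ and $\int\zeta=1$, and put $\zeta_r=r^{-d}\zeta(\cdot/r)$. Let $\ell\ge L$. Constants may depend on the profile, $\tau$ and $M$, but not on $\ell$. We write $o(1)$ for quantities that, for fixed $\ell$, tend to zero as $J\to\infty$, uniformly in $\Lambda$, $x_0$ and the solution.

**Step 1: the velocity.** If $|\rho_0-1|\le\delta$ on $B(x_0,r)$, then $|\rho-1|\le\delta$ on $(0,T)\times B(x_0,r-2M)$. To see this, take $\beta\ge0$ vanishing exactly on $[1-\delta,1+\delta]$. Test the equation for $\beta(\rho)$ with a nonincreasing cutoff function of $|x-x_0|+2M\sqrt t$. In particular, $|\rho-1|\le1$ everywhere.

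Let $x_0\in\Omega:=\{2\Lambda^{1/2}\le|x|\le R_*\}$ and $\alpha=\eta_\Lambda(x_0)$. On $B(x_0,\frac12\Lambda^{1/2})$ we have
$$|\rho-1|\le\|a\|_\infty/J,\qquad|f_0|\le C(J^{-1}+\Lambda^{-1/2}).$$
Cubes $Q_R$ not contained in this ball contribute at most $CR^{-1/2}\le C\Lambda^{-1/4}$ to $\mathcal E$. Hence $\mathcal E=o(1)$, and Lemma 6 gives $\|z\|_{Y_T}=o(1)$.

**Step 2: the correlation of density and velocity.** Put $\sigma=J(\rho-1)$ and $\chi=\zeta_\ell(\cdot-x_0)$. For large $J$, $|\sigma|\le\|a\|_\infty$ on the support of $\chi$. Let $\theta=x_d-\xi(t)$ and $\lambda\in\{0,\lambda_1,\lambda_2,\dots\}$. Since $u_d-V_d=z_d$, the continuity equation gives
$$\frac d{dt}\int\sigma\chi\cos\lambda\theta=\int\sigma\big(u\cdot\nabla\chi\,\cos\lambda\theta-\lambda\chi z_d\sin\lambda\theta\big).$$
The right side has $L^1(0,T)$ norm at most $C/\ell+o(1)$. Evaluating the initial value by periodic averaging, we get for almost every $t$
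$$\int\sigma\chi\cos\lambda\theta\,dx=\alpha\langle a\cos\lambda\theta\rangle+O(1/\ell)+o(1).$$
Insert $u=V+\alpha b^t(\theta)e_1+z$, and use $\langle a\rangle=0$ and $\int_0^T|V|\le2M$. This yields
$$\int_0^T\big|\zeta_\ell*(\sigma u)(t,x_0)-\eta_\Lambda(x_0)^2\langle ab^t\rangle e_1\big|\,dt\le C/\ell+o(1). \tag{4.1}$$

**Step 3: conservation of momentum.** Let $\varphi=\mathbb P((\zeta_\Lambda-\zeta_{R_*})e_1)$. This field is smooth and divergence free. By Newton's theorem it is supported in $B_{R_*}$ and satisfies $|\nabla^k\varphi|\le C_k(\Lambda+|x|)^{-d-k}$. Hence
$$\|\varphi\|_1\le CJ,\qquad\|\nabla\varphi\|_1+\|\Delta\varphi\|_1+\int|\varphi||\nabla\eta_\Lambda|\le C/\Lambda .$$
The ball $|x|\le2\Lambda^{1/2}$ contributes $o(1)$ to the integrals below, since $|\varphi|\le C\Lambda^{-d}$.

By the definition of $u^\flat$, (2.2) and integration by parts, $\int\rho_0u_0\cdot\varphi=o(1)$. The momentum equation and (3.1) then give
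$$\int\rho u(t)\cdot\varphi=o(1)\quad\text{for a.e. }t. \tag{4.2}$$
The field $\mathbb P(\eta^2e_1)$ is harmonic in $B_1$, and $\|\eta^2\|_2\|\zeta_{4^{J+1}}\|_2\le C$. So by (2.1),
$$\int\eta_\Lambda^2\,e_1\cdot\varphi\,dx=\int(\zeta_1-\zeta_{4^{J+1}})\,e_1\cdot\mathbb P(\eta^2e_1)\,dy=c_1J+O(1).$$
Also $\|\varphi-\zeta_\ell*\varphi\|_1\le C\ell/\Lambda$. Combining these facts with (4.1) and $\|\varphi\|_1\le CJ$, we obtain in $L^1(0,T)$
$$\int(\rho-1)u\cdot\varphi=\frac1J\int_\Omega\varphi\cdot\zeta_\ell*(\sigma u)+o(1)=-g(t)+O(1/\ell)+o(1).$$
Subtract this from (4.2). Since $u$ is divergence free,
$$\int u_1(\zeta_\Lambda-\zeta_{R_*})\,dx=\int u\cdot\varphi\,dx=g(t)+O(1/\ell)+o(1)\quad\text{in }L^1(0,T).$$
The left side has modulus at most $2\|u(t)\|_\infty$. Choose $\ell$ large, and then $J_0$. ∎

## 5. Stability of smooth approximate solutions

Fix $p=d+1$ and write $W^l=W^{l,p}(\mathbb R^d)$. For $l\ge1$ this is an algebra, it embeds in $C^{l-1}$, and its elements vanish at infinity. Put $\mathcal W=\bigcap_lC^\infty([0,T];W^l)$.

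An *approximate solution* is a triple $(\tilde\rho,\tilde u,\nabla\tilde P)$, bounded with all derivatives, with $\operatorname{div}\tilde u=0$, whose residuals
$$r_1=\partial_t\tilde\rho+\tilde u\cdot\nabla\tilde\rho,\qquad r_2=\tilde\rho(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)-\Delta\tilde u+\nabla\tilde P$$
belong to $\mathcal W$. Write $r=(r_1,r_2)$.

**Lemma 8.** There is $\varepsilon_0=\varepsilon_0(d)\in(0,\frac12)$ with the following property. Given $k,K\ge1$, put $m=2k+2$. There are $\kappa_0,C>0$, independent of $T\le1$, such that the following holds for $\kappa\le\kappa_0$ and every approximate solution with $|\tilde\rho(0)-1|\le\varepsilon_0$.

(a) Suppose
$$\sup_t\big(\|(\tilde\rho,\tilde u)\|_{C^{m+2}_x}+T\|\partial_t\tilde u\|_{C^m_x}\big)\le K,\qquad\|r\|_{L^p(0,T;W^{m+1})}\le\kappa .$$
Then (INS) has a solution $(\tilde\rho+\varsigma,\tilde u+v,\nabla\tilde P+\nabla q)$ with $\varsigma,v,\nabla q\in\mathcal W$, $\varsigma(0)=0$, $v(0)=0$ and $\sup_t\|(\varsigma,v)\|_{W^m}\le C\kappa$.

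(b) If also $\|(\tilde\rho,\tilde u)\|_{C^{m+2}_{t,x}}\le K$ and $\|r\|_{C^m([0,T];W^{m+1})}\le\kappa$, then $\|(\varsigma,v)\|_{C^k_{t,x}}\le C\kappa$.

*Proof.* For $\lambda\ge1$ put $|f|_l=\|e^{-\lambda t}f\|_{L^p(0,T;W^l)}$ and
$$[v]_l=|\partial_tv|_l+|\nabla^2v|_l+\lambda^{1/2}|\nabla v|_l+\lambda|v|_l .$$
Let $\mathcal M_\rho h=h+\mathbb P((\rho-1)h)$, and consider
$$\mathcal M_\rho\partial_tv=\Delta v+\mathbb Pf,\qquad v(0)=0. \tag{5.1}$$
For $\rho=1$, maximal $L^p$ regularity of the heat equation gives $[v]_0\le C_d|f|_0$, uniformly in $\lambda$ and $T$. A Neumann series extends this to $|\rho-1|\le\varepsilon_0(d)$. Difference quotients in $x$ and induction then give
$$[v]_l\le C\big(l,\sup_t\|\rho\|_{C^l}\big)|f|_l. \tag{5.2}$$
The same $\varepsilon_0$ works for every $l$, because the commutators contain fewer derivatives of $\partial_tv$. In the same way, $\mathcal M_\rho$ is invertible on $W^l$, with a bound depending on $\|\rho\|_{C^l}$.

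*The fixed point.* Consider divergence-free $v$ with $v(0)=0$ and $[v]_m\le A\kappa$. We choose $\kappa_0$ last, so small that
$$\|v\|_{L^\infty W^m}+\|v\|_{L^pW^{m+2}}+\|\partial_tv\|_{L^pW^m}\le1 .$$
Put $u=\tilde u+v$, and let $\rho=\tilde\rho+\varsigma$ be the transport of $\tilde\rho(0)$ by $u$. Then $|\rho-1|\le\varepsilon_0$ and
$$\partial_t\varsigma+u\cdot\nabla\varsigma=-v\cdot\nabla\tilde\rho-r_1. \tag{5.3}$$
The usual transport estimate gives
$$\|\varsigma(t)\|_{W^l}\le C\int_0^t(\|v\|_{W^l}+\|r_1\|_{W^l}),\qquad l=m,\ m+1.$$
Thus $\|\rho\|_{C^m}\le C$ and $|\varsigma|_m\le CT(|v|_m+\kappa)$. Let $v'$ solve (5.1) with
$$f=-r_2-\rho(u\cdot\nabla v+v\cdot\nabla\tilde u)-\varsigma(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u).$$
The factor $T$ in the bound for $\varsigma$ compensates for $\|\partial_t\tilde u\|_{C^m}\le K/T$. So
$$[v']_m\le C\kappa+C\lambda^{-1/2}[v]_m,$$
with $C$ independent of $A$, $\lambda$ and $T$.

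For two inputs, the differences satisfy $\|\delta\rho(t)\|_p\le C\int_0^t\|\delta v\|_p$. The difference of the outputs solves (5.1) with density $\rho_1$ and source $\delta f-\delta\rho\,\partial_tv_2'$. Hence $[\delta v']_0\le C\lambda^{-1/2}[\delta v]_0$.

Take $A=2C$ and $\lambda$ large. The map $v\mapsto v'$ preserves the ball and contracts in $[\cdot]_0$. The ball is complete in that norm by weak compactness. The fixed point solves (INS), with $\nabla q=\mathbb Q(f-(\rho-1)\partial_tv)$, and obeys the bound in (a).

*Smoothness.* Suppose $[v]_l<\infty$ for some $l\ge m$. Then (5.3) gives $\varsigma\in L^\infty W^{l+2}$. The tame product estimate gives $f\in L^pW^{l+1}$, and (5.2) gives $[v]_{l+1}<\infty$. So all spatial derivatives are controlled.

Finally, (5.1) and (5.3) express $\partial_t(\varsigma,v)$ through at most two spatial derivatives of $(\varsigma,v)$. Differentiating repeatedly in time and inverting $\mathcal M_\rho$ gives $\varsigma,v\in\mathcal W$. Under the hypotheses of (b), the same induction gives $\|\partial_t^j(\varsigma,v)\|_{W^{m-2j}}\le C\kappa$ for $j\le k$. This proves (b). ∎

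Let $U$ be smooth with $U(0)=0$. A solution on $[0,T]$ is *regular with drift $U$* if $\rho-1$ is smooth and compactly supported, $\|\rho(0)-1\|_\infty<\varepsilon_0$, and
$$u-Ue_1\in\mathcal W,\qquad\nabla P+U'e_1\in\mathcal W .$$

A regular solution with zero drift and compactly supported initial velocity has finite energy. Indeed,
$$\partial_tu-\Delta u=-\mathbb P\big(u\cdot\nabla u+(\rho-1)(\partial_tu+u\cdot\nabla u)\big).$$
This equation improves the integrability exponent of $u$ and its derivatives from $q$ to $\max(2,q/2)$. After finitely many steps, $u,\partial_tu,\nabla P\in C([0,T];H^l)$ for all $l$.

## 6. Replacing a drift by a block

**Proposition 9.** Let $(\rho^*,u^*)$ be regular with drift $U$ on $[0,T]$. Let $k\ge1$ and $\kappa>0$. There is a profile with $\sup_{[0,T]}|g-U|\le\kappa$ such that the following holds for all large $J$ and all $\Lambda$ large in terms of $J$.

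1. The block has $k$-size at most $\kappa$.
2. The data $(\rho^*(0)+\sigma^\flat,\ u^*(0)+u^\flat)$ have a regular solution $(\rho,u)$ with zero drift on $[0,T]$.
3. We have $\|(\rho-\rho^*,u-u^*)\|_{C^k}\le\kappa$ on $[0,T]\times B_2$. The same holds on $[0,t_*]\times\mathbb R^d$ if $U=0$ on $[0,t_*]$ with $t_*>0$.

*Proof.* Put $m=2k+2$ and $l=2m+2$. For a small $\delta\le1$, Lemma 4 gives a profile with
$$\|g-U\|_{C^l}+\|\partial_\theta^{-1}b\|_{C^{2l+1}}\le\delta.$$
Claim 1 follows from (2.3).

**Step 1: a two-scale system.** For small real $\mu$, let $S_\mu(t)$ be the solution operator of $(1+\mu a)\partial_th=\partial_\theta^2h$ on $2L$-periodic functions. Solutions with smooth data are smooth in $(t,\theta,\mu)$ and conserve $\langle(1+\mu a)h\rangle$. Using $\langle a\rangle=\langle b\rangle=\langle ab\rangle=0$, we get
$$\begin{aligned}\phi_\mu(t)&:=\langle S_\mu(t)b\rangle=-\mu\langle aS_\mu(t)b\rangle=\mu g(t)/c_1+O(\mu^2),\\ \psi_\mu(t)&:=\langle S_\mu(t)(1+\mu a)^{-1}\rangle=1-\mu\langle aS_\mu(t)(1+\mu a)^{-1}\rangle=1+O(\mu^2).\end{aligned} \tag{6.1}$$
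Here $O(\mu^2)$ means $\mu^2$ times a smooth function of $(t,\mu)$.

Now let $\mu=\eta(y)/J$. For a gradient field $G(t,y)$, write $G_h=G-G_de_d$ and define
$$Z(t,y,\theta)=\eta\,S_\mu(t)b\;e_1+\int_0^t\Big(\big[S_\mu(t-s)(1+\mu a)^{-1}\big]G_h(s,y)+G_d(s,y)e_d\Big)ds .$$
Then
$$(1+\mu a)\partial_tZ-\partial_\theta^2Z=G+\mu aG_de_d. \tag{6.2}$$
The mean $w=\langle Z\rangle$ satisfies $w(0)=0$ and $\partial_tw=G+\mathcal KG+F$, where
$$\mathcal KG=(\psi_\mu(0)-1)G_h+\int_0^t\psi_\mu'(t-s)G_h(s)\,ds,\qquad F=\eta\,\phi_\mu'\,e_1 .$$
We choose $G$ to solve
$$G=-\mathbb Q(\mathcal KG+F). \tag{6.3}$$
Then $\partial_tw=\mathbb P(\mathcal KG+F)$, so $\operatorname{div}_yw=0$.

Equation (6.3) is solvable for large $J$. The operator $G\mapsto G+\mathbb Q((\psi_\mu(0)-1)G_h)$ is invertible on $L^2$ by a Neumann series. It is then invertible on every $H^n$, by commuting derivatives. What remains is a Volterra equation with a smooth kernel of bounded operators. Thus $G\in C^\infty([0,T];H^n)$ for all $n$.

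**Step 2: bounds uniform in $J$.** Let $D=B(e_1,\frac15)$ and
$$\|f\|_{\mathcal H}=\max_{1\le j\le J}\|f(4^j\cdot)\|_{H^d(D)}.$$
If $f$ is supported in $\operatorname{supp}\eta$, then
$$\|\mathbb Qf\|_{\mathcal H}+\|\mathbb Pf\|_\infty\le CJ\|f\|_{\mathcal H}. \tag{6.4}$$
To prove this, write $f=\sum_if_i(4^{-i}\cdot)$ with $f_i$ supported in $\operatorname{supp}\eta_0$. The operator $\mathbb Q$ is bounded on $H^d\subset L^\infty$. Outside $D$,
$$|\nabla^n\mathbb Qf_i(y)|\le C_n(1+|y|)^{-d-n}\|f\|_{\mathcal H}.$$
Hence each $i$ contributes at most $C\|f\|_{\mathcal H}$ to the left side of (6.4).

Take norms in $C^l([0,T];\mathcal H)$, with constants depending on the profile. By (6.1), $\|\mathcal KG\|\le CJ^{-2}\|G\|$ and $F=(c_1J)^{-1}g'\eta^2e_1+O(J^{-2})$. Then (6.3) and (6.4) give $\|G\|\le C+CJ^{-1}\|G\|$. So $\|G\|\le C$ for large $J$. Consequently
$$w=\frac{g(t)}{c_1J}\,\mathbb P(\eta^2e_1)+O(1/J),\qquad Z-w=\eta\,b^te_1+O(1/J). \tag{6.5}$$
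These bounds are uniform in $y$ and hold with $l$ derivatives in $(t,\theta)$. Also, $Z-w$ is orthogonal to $e_d$ and vanishes for $y\notin\operatorname{supp}\eta$.

**Step 3: the outer flow.** For a function $H(t,y,\theta)$ write
$$H^\Lambda(t,x)=H\Big(t,\frac x\Lambda,\ x_d-\int_0^tw_d\big(s,\tfrac x\Lambda\big)ds\Big).$$
With $\mathcal B=\partial_\theta^{-1}(Z-w)$, set
$$\sigma^o=(\mu a)^\Lambda,\qquad u^o=w^\Lambda+\partial_d\mathcal B^\Lambda-e_d\operatorname{div}\mathcal B^\Lambda,\qquad\nabla P^o=-G^\Lambda-\nabla\big(\mu G_d\,\partial_\theta^{-1}a\big)^\Lambda .$$
These belong to $\mathcal W$. We have $\operatorname{div}u^o=0$, and $(\sigma^o,u^o)$ equals $(\sigma^\flat,u^\flat)$ at $t=0$.

Fix $J$. Up to terms containing a factor $\Lambda^{-1}$, we have $u^o=Z^\Lambda$. To the same accuracy, since $Z_d=w_d$,
$$(\partial_t+u^o\cdot\nabla)H^\Lambda=(\partial_tH)^\Lambda,\qquad\nabla H^\Lambda=e_d(\partial_\theta H)^\Lambda .$$
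By (6.2), the residual $r^o$ of $(1+\sigma^o,u^o,\nabla P^o)$ is therefore a finite sum of terms $\Lambda^{-n}H^\Lambda$ with $n\ge1$. Each $H$ is independent of $\Lambda$, and all its derivatives lie in $L^\infty_tL^p_yL^\infty_\theta$. Since $p>d$,
$$\|r^o\|_{C^m([0,T];W^{m+1})}\le C_J\Lambda^{d/p-1}\to0\qquad(\Lambda\to\infty).$$

Put $\chi(x)=(c_1J)^{-1}\mathbb P(\eta^2e_1)(x/\Lambda)$. By (2.1), $|\chi|\le C_d$. As $\Lambda\to\infty$, $\chi\to e_1$ locally uniformly, and its derivatives tend to zero uniformly. By (6.5) and the chain rule, for $J$ large and then $\Lambda$ large,
$$\|\sigma^o\|_{C^l_{t,x}}+\|u^o-U\chi\|_{C^l_{t,x}}\le C\delta. \tag{6.6}$$
Here $C$ depends only on $d$, $l$ and $U$.

**Step 4: gluing.** Put $v^*=u^*-Ue_1$ and $E=u^o-Ue_1$. Define
$$\tilde\rho=\rho^*+\sigma^o,\qquad\tilde u=u^o+v^*=u^*+E,\qquad\nabla\tilde P=\nabla P^o+\nabla P^*+U'e_1 .$$
A direct computation gives
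$$\begin{aligned}r_1={}&r_1^o+v^*\cdot\nabla\sigma^o+E\cdot\nabla\rho^*,\\ r_2={}&r_2^o+(\rho^*-1)(\partial_tE+u^o\cdot\nabla E)+\sigma^o(\partial_tv^*+u^*\cdot\nabla v^*)\\&+\tilde\rho\,(v^*\cdot\nabla E+E\cdot\nabla v^*).\end{aligned}$$
Each term other than $r^o$ contains a fixed element of $\mathcal W$ multiplied by $\sigma^o$, $E$, or a first derivative of one of these. Any remaining factor is bounded.

By (6.6), $E=U(\chi-e_1)+O(\delta)$ in $C^l$. Dominated convergence now gives $\|r\|_{C^m([0,T];W^{m+1})}\le C\delta$ for large $\Lambda$. Both this constant and the bound for $\|(\tilde\rho,\tilde u)\|_{C^{m+2}_{t,x}}$ depend only on $k$ and the given solution. In particular, they are independent of $\delta$.

For small $\delta$, Lemma 8 gives an exact solution within $C\delta$ of $(\tilde\rho,\tilde u)$ in $C^k$. This proves claim 2. Claim 3 follows from $\tilde u-u^*=E$ and (6.6). ∎

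## 7. Proofs of the theorems

We may assume $\varepsilon<\varepsilon_0$.

### Proof of Theorem 1

For each $k\ge1$, apply Proposition 9 on $[0,1]$ to $\rho^*=1$ and $u^*=(k+8c_0+4)t\,e_1$. We obtain a block $(\sigma_k^\flat,u_k^\flat)$ of $0$-size at most $2^{-k-3}\varepsilon$, with drift $g_k$ and radius $R_k$ (the number $R_*$ of Section 2). We also obtain a regular solution $(\rho^{(k)},u^{(k)})$. They satisfy
$$\int_0^1|g_k|>4c_0+1,\qquad|u^{(k)}(1,0)|>k .$$
Take $J$ so large that Proposition 7 applies with $T=\tau=\kappa=1$ and $M=c_0+|B_1|^{1/2}+1$.

Let $x_k=2^{-k}e_1$ and
$$\rho_0=1+\sum_k\sigma_k^\flat(N_k(x-x_k)),\qquad u_0=\sum_kN_ku_k^\flat(N_k(x-x_k)).$$
The numbers $1=N_0<N_1<\cdots$ are chosen inductively with
$$2R_k/N_k\le2^{-k-2},\qquad(N_k/N_{k-1})^{1-d/2}\|u_k^\flat\|_2\le2^{-k}.$$
Further lower bounds are imposed in the proof of (b).

The summands have disjoint supports in $B_1$. The density series converges uniformly. The velocity series converges in $L^2$ and, by scale invariance, in $BMO^{-1}$. Also $\mathcal S(\rho_0,u_0)<\varepsilon$.

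**(a)** Suppose a KT solution exists. Rescale it about $x_k$, replacing $u$ by $N_k^{-1}u(N_k^{-2}t,x_k+x/N_k)$ and rescaling $\rho$ accordingly. For large $k$, the rescaled velocity has $X_1$ norm at most $c_0$.

The rescaled data equal the $k$-th block on $B_{2R_k}$. The blocks with index at most $k$ have velocity bounded by 1, and the later ones have total $L^2$ norm at most 1. So Proposition 7 applies and gives
$$\int_0^1|g_k|\le1+2\int_0^1c_0t^{-1/2}dt=1+4c_0 .$$
This is a contradiction.

**(b)** Let $(\rho_0^k,u_0^k)$ be the partial sums. In the coordinates rescaled about $x_k$, the earlier blocks become
$$\sigma'=\rho_0^{k-1}(x_k+\cdot/N_k)-1,\qquad u'=N_k^{-1}u_0^{k-1}(x_k+\cdot/N_k).$$
As $N_k\to\infty$, $u'$ and $\nabla\sigma'$ tend to zero in every $W^l$. The function $\sigma'$ stays bounded and its support recedes to infinity. Hence the residual of $(\rho^{(k)}+\sigma',u^{(k)}+u',\nabla P^{(k)})$ tends to zero in $L^p(0,1;W^l)$ for every $l$.

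By Lemma 8(a), for large $N_k$ the data $(\rho_0^k,u_0^k)$ have a regular solution $(\bar\rho,\bar u)$ with zero drift on $[0,N_k^{-2}]$. It satisfies $\sqrt t\,|\bar u|>k$ on a nonempty open set, and it has finite energy by Section 5.

Let $(\rho,u)$ be any Lions solution, and put $\delta\rho=\rho-\bar\rho$ and $\delta u=u-\bar u$. Test its equations with $\bar\rho-1$, $\bar u$ and $|\bar u|^2/2$, and use equimeasurability and the energy inequality. This gives the standard weak–strong relations
$$\tfrac12\|\delta\rho\|_2^2\Big|_0^t=-\int_0^t\!\!\int\delta\rho\,\delta u\cdot\nabla\bar\rho,$$
$$\tfrac12\int\rho|\delta u|^2\Big|_0^t\le-\int_0^t\!\!\int\big[\delta\rho\,(\partial_t\bar u+\bar u\cdot\nabla\bar u)+\rho\,\delta u\cdot\nabla\bar u\big]\cdot\delta u .$$
Since $\frac12\le\rho\le\frac32$, Gronwall's lemma yields
$$\|\delta u(t)\|_2\le C_k\|(\rho_0-\rho_0^k,\ u_0-u_0^k)\|_2,$$
where $C_k$ depends only on $(\bar\rho,\bar u)$.

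The $L^2$ norm of the $j$-th summand of the data tends to zero as $N_j\to\infty$, because $d\ge3$. We can therefore impose lower bounds on the $N_j$, $j>k$, which force $\sqrt t\,|u|>k/2$ on a subset of $(0,N_k^{-2})\times\mathbb R^d$ of positive measure. Each $N_j$ receives only finitely many conditions. This proves (b). ∎

### Proof of Theorem 2

We first show that a sudden drift creates large vorticity at a density bump.

**Lemma 10.** Let $(\rho,u)$ be regular with zero drift on $[0,t_*]$. Suppose that $\rho(0)$ is constant on $\partial B_1$ and has nonvanishing gradient there, and that
$$\int_0^{t_*}\|u\|_{L^\infty(B_2)}dt<1. \tag{7.1}$$
Let $N>0$. For all small $\tau>0$, the solution extends to $[0,t_*+\tau]$ as a regular solution with a drift $U$ such that:

- $U=0$ on $[0,t_*]$ and $U(t_*+\tau)>N$;
- (7.1) holds on the longer interval;
- $|u|>N$ and $|\operatorname{curl}u|>N$ at some point of $\{t_*+\tau\}\times B_2$.

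*Proof.* Put $\rho_*=\rho(t_*)$ and $\Theta=e_1-\mathcal M_{\rho_*}^{-1}\mathbb P((\rho_*-1)e_1)$. Then $\Theta=e_1-\mathbb P((\rho_*-1)\Theta)$ is divergence free, and
$$\rho_*\Theta=e_1+\mathbb Q((\rho_*-1)\Theta)=\nabla\phi$$
for a smooth $\phi$. Thus $\operatorname{div}(\rho_*^{-1}\nabla\phi)=0$ and $\operatorname{curl}\Theta=\nabla(1/\rho_*)\wedge\nabla\phi$.

Let $\Sigma$ be the image of $\partial B_1$ under the flow at time $t_*$. By (7.1), $\Sigma\subset B_2$. On $\Sigma$, $\rho_*$ is constant and $\nabla\rho_*\ne0$.

If $\operatorname{curl}\Theta$ vanished on $\Sigma$, then $\phi$ would be constant on $\Sigma$. It would be constant inside $\Sigma$ by the maximum principle, and everywhere by unique continuation. This contradicts $\nabla\phi\to e_1$ at infinity. So there is $x_*\in\Sigma$ with $\operatorname{curl}\Theta(x_*)\ne0$, and then also $\Theta(x_*)\ne0$.

Take a smooth $h$ with $h=0$ on $(-\infty,0]$ and $h(1)=1$. Put $U(t)=A\,h((t-t_*)/\tau)$. On $[t_*,t_*+\tau]$ use the approximate solution
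$$\tilde\rho=\rho_*,\qquad\tilde u=u(t_*)+U\Theta,\qquad\nabla\tilde P=-U'\nabla\phi .$$
Fix $A>N$ so that $|\tilde u|$ and $|\operatorname{curl}\tilde u|$ exceed $N+1$ at $(t_*+\tau,x_*)$.

The residuals are $\tilde u\cdot\nabla\rho_*$ and $\rho_*\tilde u\cdot\nabla\tilde u-\Delta\tilde u$. They are bounded in each $W^l$ independently of $\tau$. Lemma 8(a) therefore applies, with $K$ independent of $\tau$ and $\kappa=O(\tau^{1/p})$. For small $\tau$, the exact solution has the three listed properties.

On both sides of $t_*$, the field $v=u-Ue_1$ and the density satisfy
$$\mathcal M_\rho\partial_tv=\Delta v-\mathbb P\big(\rho u\cdot\nabla v+(\rho-1)U'e_1\big),\qquad\partial_t\rho=-u\cdot\nabla\rho.$$
Since $U$ is smooth, all time derivatives match at $t_*$. ∎

Start with $t_0=\frac12$, $u^0=0$, and a radial density $\rho^0$ such that $\rho^0-1\in C_c^\infty(B_2)$, $\nabla\rho^0\neq0$ on $\partial B_1$, and $\|\rho^0-1\|_{C^{m_0}}<\varepsilon/8$. Put $R_0=1$.

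Suppose $(\rho^{k-1},u^{k-1})$ is regular with zero drift on $[0,t_{k-1}]$ and satisfies the hypotheses of Lemma 10. Apply that lemma with $N=3k+2$, reaching a time $t_k<t_{k-1}+2^{-k-1}$. Then apply Proposition 9 with a sufficiently small $\kappa$. This adds a block, with drift $g_k$ and parameters $J_k,\Lambda_k,R_k$. It gives a regular solution $(\rho^k,u^k)$ with zero drift on $[0,t_k]$. We can arrange the following.

1. The block has $(k+m_0)$-size at most $2^{-k-3}\varepsilon$, and $\Lambda_k^{1/2}>2R_{k-1}$.
2. The new solution is within $2^{-k}$ of the previous one in $C^k([0,t_{k-1}]\times\mathbb R^d)$.
3. Condition (7.1) holds on $[0,t_k]$. Both $|u^k|$ and $|\operatorname{curl}u^k|$ exceed $3k$ at a point of $\{t_k\}\times B_2$.
4. We have $g_k(t_k)>3k$. Proposition 7 applies to the block with $T=t_k$, $\tau=1/(2k)$, $M=k$, and a tolerance smaller than the positive number $\int_{1/2}^{t_k}(|g_k|-3k)_+\,dt$.

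Item 4 is possible because $J_k$ is chosen after the profile. The data are unchanged in $B_2$, so the induction continues.

Let $T=\lim t_k\in(\frac12,1)$. By item 1, the blocks have disjoint supports, and the data converge in every $C^l$. The initial velocities also converge in $BMO^{-1}$. The limit and all partial sums satisfy (1.1).

By item 2, the solutions converge in $C^l([0,T']\times\mathbb R^d)$ for all $l$ and all $T'<T$. The pressure gradients converge too, by the equation. Uniform limits preserve decay at infinity. Items 2 and 3 show that $u$ and $\operatorname{curl}u$ are unbounded on $[0,T)\times B_2$. This proves (a).

Suppose that $(\rho',u')$ is a KT solution on $(0,T)$ with the limit data. For large $k$ we have $\|u'\|_{X_T}\le k$ and $\|u'\|_{X_{1/(2k)}}\le c_0$. By item 1, the data are bounded and equal the $k$-th block on $\{\Lambda_k^{1/2}\le|x|\le2R_k\}$. For $t>\frac12$ we have $2\|u'(t)\|_\infty<3k$. Proposition 7 now contradicts item 4. This proves (b).

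The solutions $(\rho^k,u^k)$ prove the last assertion of the theorem. ∎

### Proof of Theorem 3

On $S^{d-1}$ let $c(\omega)=1+\delta\omega_1^2$, with $\delta>0$ small. Let $\lambda$ be the first positive eigenvalue of
$$-\operatorname{div}_S(c\nabla_S\psi)=\lambda c\psi,$$
with eigenfunction $\psi$. We have $\int c\,\omega_1=0$, and
$$\int c\big(|\nabla_S\omega_1|^2-(d-1)\omega_1^2\big)=\delta\int(\omega_1^2-d\,\omega_1^4)<0 .$$
Hence $\lambda<d-1$. Also $\lambda\to d-1$ as $\delta\to0$. So for small $\delta<\varepsilon$ we can write $\lambda=(1-\gamma)(d-1-\gamma)$ with $0<\gamma<d/p$.

The function $\phi=|x|^{1-\gamma}\psi(x/|x|)$ solves $\operatorname{div}(c\nabla\phi)=0$ away from the origin. Its flux through spheres vanishes, since $\int c\psi=0$.

Let $0\le\chi\le1$ be smooth, zero near the origin and equal to 1 outside $B_1$. Put
$$\rho_0=\big(1+\delta\chi\,x_1^2/|x|^2\big)^{-1}.$$
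Then $\operatorname{div}(\rho_0^{-1}\nabla(\chi\phi))$ is smooth, compactly supported and has integral zero. It therefore equals $\operatorname{div}\Theta_1$ for some $\Theta_1\in C_c^\infty$, by Bogovskii's theorem [11, Chapter III].

The field $\Theta=\rho_0^{-1}\nabla(\chi\phi)-\Theta_1$ is smooth and divergence free. For large $|x|$ it is homogeneous of degree $-\gamma$ and not identically zero. Thus $\Theta\notin L^p$, while $\Theta\in W^{l,q}$ for all $l$ and all $q>d/\gamma$.

For small real $\alpha$ take
$$\tilde\rho=\rho_0,\qquad\tilde u=\alpha t\,\Theta,\qquad\tilde P=-\alpha\chi\phi .$$
The residuals are
$$r_1=\alpha t\,\Theta\cdot\nabla\rho_0,\qquad r_2=-\alpha\rho_0\Theta_1+\alpha^2t^2\rho_0\,\Theta\cdot\nabla\Theta-\alpha t\,\Delta\Theta .$$
They and their derivatives are $O(|\alpha|(1+|x|)^{-1})$. Since $p>d$, they are $O(|\alpha|)$ in every $W^l$.

Lemma 8 gives solutions on $[0,1]$ with data $(\rho_0,0)$ and velocity $u_\alpha=\alpha t\Theta+v_\alpha$, where $v_\alpha\in\mathcal W$ and $\|u_\alpha\|_\infty\le C|\alpha|$. The velocities and pressure gradients lie in $C([0,1];W^{l,q})$ for $q>d/\gamma$. Distinct values of $\alpha$ give distinct solutions, because $\Theta\notin L^p$. ∎
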